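\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\1}{\mathbf{1}}

\title{\bf A Short Proof of Comparison for Semilinear Path-Dependent PDEs}
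\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the comparison theorem of Ren, Touzi and Zhang \cite{RTZ} for viscosity solutions of semilinear path-dependent PDEs. We keep all the generality of that theorem: the diffusion is path-dependent and may degenerate, the generator is only measurable in time and path, and the semi-solutions are unbounded. The key idea is to square the difference between a subsolution and a piecewise affine process. By the Cauchy--Schwarz inequality, a maximum in mean of the square under a single measure produces a test function under the whole family of measures. This yields an $L^2$ estimate from which comparison follows by density. Optimal stopping under nonlinear expectation, reflected backward SDEs and punctual differentiability are not needed.
\end{abstract}

\section{Introduction}

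This paper is about the comparison principle for the equation
\begin{equation}\label{ppde}
-\partial_tu-\tfrac12{\rm Tr}\big[\si\si^\top\partial^2_{\om\om}u\big]-F_t\big(\om,u,\si^\top\partial_\om u\big)=0,
\qquad t<T,
\end{equation}
where $\om$ is a continuous path in $\R^d$, and $u$, $\si$, $F$ depend on $\om$ through its past. The derivatives go back to Dupire \cite{Dupire}. We work with the viscosity solutions initiated by Ekren, Keller, Touzi and Zhang \cite{EKTZ}. Their test functions touch the solution in mean, under a nonlinear expectation $\oE_L$ which allows for all drifts of size at most $L$.

For $\si=I_d$ and bounded solutions, comparison was obtained in \cite{EKTZ} in two steps. A viscosity semi-solution is first compared with a piecewise smooth one. Piecewise smooth semi-solutions are then built from the associated backward SDE, using the approximation theorem of Bank and Baum \cite{BB}. Ren, Touzi and Zhang \cite{RTZ} reached general $\si$ and measurable $F$ by another route, modelled on Caffarelli and Cabr\'e \cite{CC}; see also their survey \cite{Survey}. They solve the optimal stopping problem under $\oE_L$ by reflected backward SDEs, and show that semi-solutions are semimartingales and hence punctually differentiable almost everywhere. They then prove that a reflecting process is absolutely continuous, in order to find a contact point at which both semi-solutions are differentiable.

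As far as we know, this has remained the only proof in that generality. Ren \cite{Ren} takes the theorem as an input to treat semicontinuous solutions. The martingale characterization of Cosso, Federico, Gozzi, Rosestolato and Touzi \cite{CFGRT} gives a direct proof when $F$ does not depend on the gradient; for gradient terms they outline an adaptation of \cite{RTZ}. The fully nonlinear results of \cite{ETZ2,RTZ17,Zhou} use other test functions and require continuity of the coefficients.

Our contribution is a proof which rests on one estimate. Let $Y$ be piecewise affine in $(t,\om_t)$, and let $r$ be the error that it leaves in \eqref{ppde}. We show that every viscosity subsolution $u$ satisfies, for suitable stopping times $H$,
\begin{equation}\label{intro-est}
\big|(u_0-Y_0)^+\big|^2\le C\,\E\Big[\big|(u_H-Y_H)^+\big|^2+\int_0^Hr_t^2\,dt\Big].
\end{equation}
For smooth $u$, this would follow from It\^o's formula for $e^{\kappa t}|(u-Y)^+|^2$. For a viscosity subsolution, the same square removes the nonlinear expectation, because
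\[
\oE_L[\eta]\le\E\big[e^{L^2\tau}\eta^2\big]^{1/2}\qquad\mbox{for $\cF_\tau$-measurable }\eta .
\]
So it is enough to find a point of maximum in mean under one measure, which is elementary. Moreover, $Y$ need not be a supersolution anywhere: it suffices that $r$ be small in $L^2$, and such processes are easy to produce with any approximate terminal value. Placing one of them between a subsolution and a supersolution proves the theorem.

Several ingredients are borrowed. The two-step plan is that of \cite{EKTZ}, and Lemma \ref{lem:contact} is a bounded version of the linear case of \cite[Lemma 4.9]{RTZ}, reproved here by the ordering argument of Brezis and Browder \cite{BrB}. Our processes $Y$ are approximate Picard iterates for the backward SDE of Pardoux and Peng \cite{PP}, estimated as in \cite{EPQ}. In this respect we are closer to \cite{EKTZ} than to \cite{RTZ}, which set out to avoid representations of the solution, although we never use a solution of the backward SDE. That uniqueness in law implies martingale representation is known from Jacod and Yor \cite{JY}. Semicontinuous majorants are the classical tool for integrating a differential inequality with measurable right-hand side \cite[Theorems 2.25 and 7.21]{Rudin}, and inequalities of the form \eqref{intro-est} are familiar from Lions' dissipative solutions \cite{Lions}. What we believe to be new is the reduction to a linear expectation by squaring, and the estimate \eqref{intro-est} for viscosity subsolutions. No result on path-dependent PDEs is assumed.

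Section \ref{sec:prelim} fixes the notation and the probability measures, and Section \ref{sec:visc} recalls the notion of solution. Section \ref{sec:comp} proves the estimate and the comparison theorem. Three auxiliary lemmas, none of which involves viscosity solutions, are proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

Fix $T>0$. Let $\Omega$ be the space of continuous paths $\om:[0,T]\to\R^d$ with $\om_0=0$, with canonical process $B$ and uncompleted natural filtration $\F=(\cF_t)$. We write $\cT_H$ for the set of $\F$-stopping times with values in $[0,H]$, $\cT^+_H$ for those which are everywhere positive, and $\cT:=\cT_T$. By Galmarino's test, a Borel map $\tau:\Omega\to[0,T]$ is in $\cT$ if and only if $\tau(\om')=\tau(\om)$ whenever $\om'=\om$ on $[0,\tau(\om)]$. A process is \emph{bounded up to} $H\in\cT$ if it is bounded on $\{(t,\om):t\le H(\om)\}$.

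On $\Theta:=[0,T]\times\Omega$ we use the pseudo-distance
\[
\dist\big((t,\om),(t',\om')\big):=|t-t'|+\|\om_{t\wedge\cdot}-\om'_{t'\wedge\cdot}\|_T,
\qquad \|\om\|_t:=\sup_{s\le t}|\om_s|.
\]
The $\dist$-Borel functions are exactly the progressively measurable processes, and $C^0(\Theta)$ denotes the $\dist$-continuous ones. The path $\om\otimes_t\om'$ equals $\om$ on $[0,t]$ and $\om_t+\om'_{\cdot-t}$ on $[t,T]$. Random variables and processes are shifted by
\[
\xi^{t,\om}(\om'):=\xi(\om\otimes_t\om'),\qquad U^{t,\om}_s(\om'):=U_{t+s}(\om\otimes_t\om'),\quad s\le T-t.
\]

\begin{assum}\label{as:si}
The map $\si:\Theta\to\R^{d\times d}$ is continuous in $t$, and there is a constant $C$ such that $|\si_t(\om)-\si_t(\om')|\le C\|\om-\om'\|_t$ for all $t,\om,\om'$.
\end{assum}

This assumption is made throughout. Let $W$ be a $d$-dimensional Brownian motion under a probability $\Q$, with augmented natural filtration $(\cG_t)$. The equation
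\begin{equation}\label{sde}
dX_t=\si_t(X)\,dW_t,\qquad X_0=0,
\end{equation}
has a unique strong solution, which is square integrable, and uniqueness in law holds. We denote the law of $X$ by $\Pb_\si$, and the corresponding expectation and $L^2$ norm by $\E$ and $\|\cdot\|_{L^2}$. For a bounded $(\cG_t)$-progressive process $\ell$, set
\[
D^\ell_t:=\exp\Big(\int_0^t\ell_s\cdot dW_s-\frac12\int_0^t|\ell_s|^2ds\Big).
\]
For a bounded $\F$-progressive $\lambda$, let $\Pb_{\si,\lambda}$ be the law of $X$ under $D_T^{\lambda(X)}\cdot\Q$. This is the law of the weak solution of $dX=\si(X)[dW+\lambda(X)dt]$. The same construction applies to $\si^{t,\om}$ on $[0,T-t]$, paths being held constant afterwards, and for $L\ge0$ we put
\[
\E^{t,\om}:=\E^{\Pb_{\si^{t,\om}}},\qquad \oE^{t,\om}_L:=\sup_{|\lambda|\le L}\E^{\Pb_{\si^{t,\om},\lambda}}.
\]

We use the flow property of \eqref{sde} in its usual form (see \cite[Chapter 6]{SV}). For $\rho\in\cT$ and $\xi\in L^1(\Pb_\si)$, almost surely,
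\begin{equation}\label{flow}
\E^\Q[\xi(X)|\cG_{\rho(X)}]=\Phi(X)\quad\mbox{and}\quad\E[\xi|\cF_\rho]=\Phi,\qquad
\Phi(\om):=\E^{\rho(\om),\om}\big[\xi^{\rho(\om),\om}\big].
\end{equation}
Indeed, the increments of $X$ after $\rho(X)$ solve the shifted equation, driven by a Brownian motion independent of $\cG_{\rho(X)}$. This gives the first identity, and the second follows by the tower property.

The next inequality is all that we need to know about $\oE_L$.

\begin{lem}\label{lem:CS}
Let $(t,\om)\in\Theta$, $\tau\in\cT_{T-t}$, and let $\eta$ be bounded and $\cF_\tau$-measurable. Then $\oE^{t,\om}_L[\eta]\le\E^{t,\om}\big[e^{L^2\tau}\eta^2\big]^{1/2}$.
\end{lem}

\begin{proof}
We may take $t=0$. Let $|\lambda|\le L$, $\ell:=\lambda(X)$ and $\bar\tau:=\tau(X)$. Since $e^{-L^2s}(D^\ell_s)^2\le D^{2\ell}_s$ and $D^{2\ell}$ is a martingale of mean one,
\[
\E^{\Pb_{\si,\lambda}}[\eta]=\E^\Q\big[D^\ell_{\bar\tau}\,\eta(X)\big]
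\le\E^\Q\big[e^{-L^2\bar\tau}(D^\ell_{\bar\tau})^2\big]^{1/2}\,\E\big[e^{L^2\tau}\eta^2\big]^{1/2}
\le\E\big[e^{L^2\tau}\eta^2\big]^{1/2}.\qedhere
\]
\end{proof}

\section{Viscosity solutions of semilinear path-dependent PDEs}\label{sec:visc}

The assumptions and definitions of this section are those of \cite{RTZ}.

\begin{assum}\label{as:F}
The map $F:\Theta\times\R\times\R^d\to\R$ is progressively measurable, and there are $L_0\ge0$ and $F^0\in C^0(\Theta)$ such that
\[
|F(\cdot,y,z)-F(\cdot,y',z')|\le L_0\big(|y-y'|+|z-z'|\big),\qquad|F(\cdot,0,0)|\le F^0 .
\]
\end{assum}

A process $\varphi\in C^0(\Theta)$ is in $C^{1,2}(\Theta)$ if there are $\dist$-continuous processes $\cL\varphi$ and $\partial_\om\varphi$ such that, for every $(t,\om)$,
\[
d\varphi^{t,\om}_s=(\cL\varphi)^{t,\om}_s\,ds+(\partial_\om\varphi)^{t,\om}_s\cdot dB_s,\qquad\Pb_{\si^{t,\om}}\mbox{-a.s.}
\]
Here $\cL$ stands for $\partial_t+\frac12{\rm Tr}[\si\si^\top\partial^2_{\om\om}]$.

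\begin{defn}\label{def:visc}
(i) A process $u\in C^0(\Theta)$ is a \emph{$\cP_L$-viscosity subsolution} of \eqref{ppde} if
\[
\big\{-\cL\varphi-F(\cdot,u,\si^\top\partial_\om\varphi)\big\}(t,\om)\le0
\]
whenever $t<T$, $\om\in\Omega$, $\varphi\in C^{1,2}(\Theta)$ and, for some $h\in\cT^+_{T-t}$,
\[
(u-\varphi)_t(\om)=\max_{\tau\in\cT_h}\oE^{t,\om}_L\big[(u-\varphi)^{t,\om}_\tau\big].
\]
(ii) A process $v\in C^0(\Theta)$ is a \emph{$\cP_L$-viscosity supersolution} if $-v$ is a $\cP_L$-viscosity subsolution for the generator $\tilde F(\cdot,y,z):=-F(\cdot,-y,-z)$.
\end{defn}

Note that $\tilde F$ also satisfies Assumption \ref{as:F}. We shall only use the test functions $\varphi_s=\alpha s+\beta\cdot B_s$. They show that a subsolution has the following property: for all $t<T$, $\om\in\Omega$, $(\alpha,\beta)\in\R\times\R^d$ and $h\in\cT^+_{T-t}$,
\begin{equation}\label{jet}
\begin{gathered}
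\mbox{if}\quad\oE^{t,\om}_L\big[u^{t,\om}_\tau-\alpha\tau-\beta\cdot B_\tau\big]\le u_t(\om)\quad\mbox{for all }\tau\in\cT_h,\\
\mbox{then}\quad\alpha+F_t\big(\om,u_t(\om),\si_t^\top(\om)\beta\big)\ge0.
\end{gathered}
\end{equation}
A shift of a shift is again a shift. Hence Assumptions \ref{as:si} and \ref{as:F} and property \eqref{jet} pass from $(u,\si,F)$ to $(u^{t,\om},\si^{t,\om},F^{t,\om})$, with horizon $T-t$.

\section{Comparison result}\label{sec:comp}

Let $C^0_2(\Theta)$ be the set of $u\in C^0(\Theta)$ such that $\E^{t,\om}\big[\sup_{s\le T-t}|u^{t,\om}_s|^2\big]<\infty$ for all $(t,\om)\in\Theta$. From now on Assumption \ref{as:F} holds, $L\ge0$ is fixed, and
\[
\kappa:=L^2+2L_0+1.
\]

\subsection{Main result}

The following statement contains \cite[Theorem 4.1]{RTZ}.

\begin{thm}\label{thm:main}
Let $u\in C^0_2(\Theta)$ be a $\cP_L$-viscosity subsolution and $v\in C^0_2(\Theta)$ a $\cP_L$-viscosity supersolution of \eqref{ppde}. Then, for all $(t,\om)\in\Theta$,
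\begin{equation}\label{main}
\big|(u-v)^+_t(\om)\big|^2\le e^{\kappa(T-t)}\,\E^{t,\om}\Big[\big|(u^{t,\om}-v^{t,\om})^+_{T-t}\big|^2\Big].
\end{equation}
In particular, $u_T\le v_T$ on $\Omega$ implies $u\le v$ on $\Theta$.
\end{thm}

\subsection{Three auxiliary lemmas}

We state here three facts whose proofs are given in the Appendix. The first provides a point of maximum in mean, under the linear expectation.

\begin{lem}\label{lem:contact}
Let $H\in\cT$, and let $R$ be an adapted process with continuous paths which is bounded up to $H$. If $R_0>\E[R_H]$, then there are $\om\in\Omega$ and $t<H(\om)$ such that
\[
\E^{t,\om}\big[R^{t,\om}_\tau\big]\le R_t(\om)\qquad\mbox{for all }\tau\in\cT_{H^{t,\om}-t}.
\]
\end{lem}

The second is the Vitali--Carath\'eodory theorem on $\Theta$. It compensates for the lack of continuity of $F$.

\begin{lem}\label{lem:VC}
Let $f\ge0$ be bounded and progressively measurable, and $\eps>0$. There is a bounded, $\dist$-lower semicontinuous process $k$ such that $k>f$ everywhere and $\E\int_0^T(k_t-f_t)\,dt\le\eps$.
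\end{lem}

The third says that the equation can be solved approximately by piecewise affine processes. A \emph{step process} is one of the form $\sum_i\eta_i\1_{[t_i,t_{i+1})}$, where $0=t_0<\dots<t_m=T$ and each $\eta_i$ is bounded and $\cF_{t_i}$-measurable. We call $Y$ \emph{elementary}, with \emph{residual} $r$, if
\begin{equation}\label{elem}
Y_t=y+\int_0^ta_s\,ds+\int_0^tb_s\cdot dB_s,\qquad r_t:=a_t+F_t\big(Y_t,\si_t^\top b_t\big),
\end{equation}
where $y\in\R$ and $a,b$ are step processes, taken on a common partition. The integrals are finite sums, so $Y$ is defined and continuous along every path. If $B,\si,F^0$ are bounded up to $H$, then so are $Y$ and $r$.

\begin{lem}\label{lem:approx}
Let $B,\si,F^0$ be bounded up to $H\in\cT$, and let $\xi$ be bounded and $\cF_H$-measurable. There are elementary processes $Y^m$, with residuals $r^m$, such that
\[
\E\Big[|Y^m_H-\xi|^2+\int_0^H|r^m_t|^2dt\Big]\longrightarrow0.
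\]
\end{lem}

\subsection{Partial comparison in $L^2$}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:energy}
Let $u\in C^0(\Theta)$ satisfy \eqref{jet}, and let $B,\si,F^0,u$ be bounded up to $H\in\cT$. Then every elementary process $Y$, with residual $r$, satisfies
\[
\big|(u_0-Y_0)^+\big|^2\le\E\Big[e^{\kappa H}\big|(u_H-Y_H)^+\big|^2+\int_0^He^{\kappa t}r_t^2\,dt\Big].
\]
\end{prop}

\begin{proof}
Given $\eps>0$, let $k$ be provided by Lemma \ref{lem:VC} for $f_t:=e^{\kappa t}r_t^2\1_{\{t<H\}}$. Set
\[
\Delta:=u-Y,\qquad R_t:=e^{\kappa t}|\Delta_t^+|^2+\int_0^tk_s\,ds .
\]
Since $\eps$ is arbitrary, it suffices to show that $R_0\le\E[R_H]$. Assume that this fails. Let $(t,\om)$ be given by Lemma \ref{lem:contact}, and put $h_0:=H^{t,\om}-t\in\cT^+_{T-t}$ and $x:=\Delta_t(\om)$. Then $x>0$, for otherwise $k>0$ would give $R^{t,\om}_{h_0}>R_t(\om)$ on every path.

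\medskip
\noindent{\bf 1.} We first derive an inequality along each path. Write $\bar r:=r_t(\om)$. As $t<H(\om)$, we may pick $c$ with $\bar r^2<c<e^{-\kappa t}k_t(\om)$. For $\gamma\in\R$, consider
\[
\psi(s,z):=e^{L^2s}(z+\gamma s)^2-e^{\kappa s}z^2-cs .
\]
We have $\psi(0,\cdot)=0$ and $\partial_s\psi(0,x)=(L^2-\kappa)x^2+2\gamma x-c$. For $\gamma=\bar r+L_0x$, this derivative equals $-x^2+2\bar rx-c\le\bar r^2-c<0$. We can therefore fix
\begin{equation}\label{gamma}
\gamma>\bar r+L_0x
\end{equation}
for which it is still negative. Let $[t_i,t_{i+1})$ be the interval of the partition of $Y$ which contains $t$. Choose $0<\delta<x\wedge(t_{i+1}-t)$ so small that $\psi\le0$ on $[0,\delta]\times[x-\delta,x+\delta]$, and that $k\ge ce^{\kappa t}$ within $\dist$-distance $\delta$ of $(t,\om)$. The latter is possible by lower semicontinuity. Define
\[
h:=h_0\wedge\inf\big\{s\ge0:\ s+\|B\|_s+|\Delta^{t,\om}_s-x|\ge\delta\big\}\in\cT^+_{T-t}.
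\]
For $\tau\in\cT_h$ we have $\Delta_\tau^{t,\om}>0$ and, on every path,
\begin{equation}\label{pathwise}
e^{L^2\tau}\big(\Delta^{t,\om}_\tau+\gamma\tau\big)^2
\le e^{\kappa\tau}\big|\Delta^{t,\om}_\tau\big|^2+c\tau
\le x^2+e^{-\kappa t}\big(R^{t,\om}_\tau-R_t(\om)\big).
\end{equation}

\noindent{\bf 2.} We now obtain a test function. By the choice of $(t,\om)$, the right-hand side of \eqref{pathwise} has $\E^{t,\om}$-mean at most $x^2$. Lemma \ref{lem:CS} thus gives
\[
\oE^{t,\om}_L\big[\Delta^{t,\om}_\tau+\gamma\tau\big]\le x\qquad\mbox{for all }\tau\in\cT_h.
\]
Since $h<t_{i+1}-t$, we have $Y^{t,\om}_\tau=Y_t(\om)+\alpha\tau+\beta\cdot B_\tau$ with the constants $\alpha:=a_t(\om)$ and $\beta:=b_t(\om)$. So the last inequality reads
\[
\oE^{t,\om}_L\big[u^{t,\om}_\tau-(\alpha-\gamma)\tau-\beta\cdot B_\tau\big]\le u_t(\om)\qquad\mbox{for all }\tau\in\cT_h.
\]
By \eqref{jet} and the Lipschitz continuity of $F$ in $y$,
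\[
\gamma\le\alpha+F_t\big(\om,u_t(\om),\si^\top_t(\om)\beta\big)\le\bar r+L_0x,
\]
which contradicts \eqref{gamma}.
\end{proof}

\subsection{Comparison result for general semi-solutions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use only that $u$ satisfies \eqref{jet} for $F$ and that $-v$ satisfies it for $\tilde F$. After a shift, we may thus take $t=0$. Let
\[
H:=H_n:=T\wedge\inf\big\{s\ge0:\ |B_s|+|\si_s|+F^0_s+|u_s|+|v_s|\ge n\big\}.
\]
These five processes have continuous paths, so $H\in\cT$ and they are bounded up to $H$. Let $Y^m$ be given by Lemma \ref{lem:approx} for $\xi:=v_H$. The residual of $-Y^m$ for the generator $\tilde F$ is $-r^m$. Applying Proposition \ref{prop:energy} to $(u,Y^m)$ and to $(-v,-Y^m)$, we get
\[
\limsup_{m\to\infty}\,(u_0-Y_0^m)^+\le e^{\kappa T/2}\big\|(u_H-v_H)^+\big\|_{L^2},\qquad
\lim_{m\to\infty}(Y_0^m-v_0)^+=0.
\]
Hence $(u_0-v_0)^+\le e^{\kappa T/2}\|(u_{H_n}-v_{H_n})^+\|_{L^2}$. Along each path, $H_n=T$ for large $n$. Since $\sup_s(|u_s|+|v_s|)\in L^2(\Pb_\si)$, dominated convergence yields \eqref{main}.
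\end{proof}

\begin{rem}
Continuity of $u$ and $v$ in $\om$ played no role. The proof applies to adapted processes with continuous paths, provided that they have the same integrability, and that $u$ and $-v$ satisfy \eqref{jet} for $F$ and $\tilde F$ respectively.
\end{rem}

\section{Appendix}\label{sec:app}

\subsection{Points of maximum in mean}

\begin{proof}[Proof of Lemma \ref{lem:contact}]
{\bf 1.} The set $\cS:=\{\rho\in\cT_H:\E[R_\rho]\ge R_0\}$ contains $0$ and is stable under increasing limits. Starting from $\rho_0:=0$, choose $\rho_{n+1}\ge\rho_n$ in $\cS$ with
\[
\E[\rho_{n+1}]\ge\sup\big\{\E[\rho']:\rho'\in\cS,\ \rho'\ge\rho_n\big\}-2^{-n}.
\]
Then $\rho:=\lim_n\rho_n\in\cS$ is maximal: every $\rho'\ge\rho$ in $\cS$ equals $\rho$ a.s. Also $\Pb_\si[\rho<H]>0$, because $\E[R_H]<R_0$. We claim that
\begin{equation}\label{maximal}
\E[R_{\rho'}|\cF_\rho]\le R_\rho\quad\mbox{a.s., for every $\rho'\in\cT_H$ with $\rho'\ge\rho$.}
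\end{equation}
Indeed, let $A\in\cF_\rho$ be the event on which the inequality fails. The stopping time $\rho'\1_A+\rho\1_{A^c}$ belongs to $\cS$, so it equals $\rho$ a.s. Thus $R_{\rho'}=R_\rho$ a.s.\ on $A$, and $A$ is a null set.

\medskip
\noindent{\bf 2.} Given $\tau\in\cT$, let $\rho':=H\wedge\big(\rho+\tau(B_{(\rho+\cdot)\wedge T}-B_\rho)\big)$, which is a stopping time by Galmarino's test. By \eqref{maximal} and \eqref{flow}, for a.e.\ $\om$,
\begin{equation}\label{fixedtau}
\E^{t,\om}\big[R^{t,\om}_{\tau\wedge(H^{t,\om}-t)}\big]\le R_t(\om),\qquad\mbox{where }t:=\rho(\om).
\end{equation}
It remains to make the null set independent of $\tau$. For each rational $q\in[0,T]$, fix a countable algebra $\mathcal{A}_q$ generating $\cF_q$. Let $\cT^0\subset\cT$ be the countable family of the times $\om'\mapsto T\wedge\min\{q_j:\om'\in A_j\}$, formed from finitely many rationals $q_j$ and sets $A_j\in\mathcal{A}_{q_j}$. Choose $\om$ such that $\rho(\om)<H(\om)$ and \eqref{fixedtau} holds for all $\tau\in\cT^0$. Any $\tau\in\cT$ is a limit in $\Pb_{\si^{t,\om}}$-probability of elements of $\cT^0$: take a fine grid $(q_j)$, and $A_j$ close in measure to $\{\tau\le q_j\}$. By continuity of the paths and bounded convergence, \eqref{fixedtau} holds at this $\om$ for all $\tau\in\cT$.
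\end{proof}

\subsection{Semicontinuous majorants}

\begin{proof}[Proof of Lemma \ref{lem:VC}]
The measure $\mu:=dt\otimes\Pb_\si$ is a finite Borel measure on the pseudo-metric space $(\Theta,\dist)$, and is therefore outer regular. Let $\delta:=\eps/(T+1)$, and let $n$ be an integer with $f<n\delta$. For $0\le j<n$, choose an open set $U_j\supset\{f\ge j\delta\}$ with $\mu(U_j\setminus\{f\ge j\delta\})\le1/n$. Then $k:=\delta\sum_j\1_{U_j}$ is bounded and lower semicontinuous, $k>f$, and $\int k\,d\mu\le\int(f+\delta)\,d\mu+\delta=\int f\,d\mu+\eps$.
\end{proof}

\subsection{Approximate solutions}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
{\bf 1.} We show that the variables $y+\int_0^Tb\cdot dB$, with $y\in\R$ and $b$ a step process, are dense in $L^2(\Pb_\si)$. Let $\chi$ be orthogonal to all of them, so that $\E[\chi]=0$ and $\E[\chi(B_t-B_s)|\cF_s]=0$ for $s<t$. It\^o's representation theorem in the Brownian filtration gives $\chi(X)=\int_0^T\zeta\cdot dW$ with $\E^\Q\int_0^T|\zeta_t|^2dt<\infty$. By It\^o's isometry and \eqref{flow},
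\[
\E^\Q\Big[\int_s^t\si_\theta(X)\zeta_\theta\,d\theta\,\Big|\,\cG_s\Big]=\E^\Q\big[\chi(X)(X_t-X_s)\,\big|\,\cG_s\big]=0.
\]
A continuous martingale of finite variation is constant, so $\si(X)\zeta=0$ a.e. Put $\ell:=\zeta/(1+|\zeta|)$. As $\si(X)\ell=0$, Girsanov's theorem shows that under $D^\ell_T\cdot\Q$ the process $X$ still solves \eqref{sde}, driven by $W-\int_0^\cdot\ell_s\,ds$. Its law is thus unchanged, and
\[
0=\E[\chi]=\E^\Q\big[D^\ell_T\,\chi(X)\big]=\E^\Q\int_0^TD^\ell_t\,\frac{|\zeta_t|^2}{1+|\zeta_t|}\,dt .
\]
Hence $\zeta=0$ and $\chi=0$, which proves the density.

Fix $\eps>0$. Approximating $\xi-\int_0^Ha_t\,dt$ in this way and conditioning on $\cF_H$, we see that \emph{every step process $a$ is the drift of an elementary $Y$ with $\|Y_H-\xi\|_{L^2}\le\eps$.}

\medskip
\noindent{\bf 2.} Let $\nu:=2+8L_0^2$ and $N(g)^2:=\E\int_0^He^{\nu t}|g_t|^2dt$. Write $F[Y]:=F(\cdot,Y,\si^\top b)$ for $Y$ as in \eqref{elem}. Consider two elementary processes $Y,Y'$, and denote by $\bar Y,\bar a,\bar b$ the differences. It\^o's formula for $e^{\nu t}\bar Y_t^2$ on $[0,H]$ gives
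\[
\nu N(\bar Y)^2+N(\si^\top\bar b)^2\le e^{\nu T}\|\bar Y_H\|_{L^2}^2+2N(\bar Y)N(\bar a).
\]
The last term is at most $(\nu-1)N(\bar Y)^2+N(\bar a)^2/(\nu-1)$. Since $F$ is $L_0$-Lipschitz and $2L_0^2/(\nu-1)\le1/4$, it follows that
\begin{equation}\label{contraction}
N\big(F[Y']-F[Y]\big)\le\tfrac12N(\bar a)+K\|\bar Y_H\|_{L^2},\qquad K:=\sqrt2\,L_0\,e^{\nu T/2}.
\end{equation}

Now let $Y$ be elementary, with residual $r$ and $\|Y_H-\xi\|_{L^2}\le\eps$. Bounded progressive processes are limits of step processes in $L^2(dt\otimes\Pb_\si)$, so there is a step process $a'$ with $N(a'+F[Y])\le\eps$. In particular, $N(a'-a)\le N(r)+\eps$. By Step 1, $a'$ is the drift of an elementary $Y'$ with $\|Y'_H-\xi\|_{L^2}\le\eps$. By \eqref{contraction}, its residual $r'=a'+F[Y']$ satisfies
\[
N(r')\le\eps+\tfrac12\big(N(r)+\eps\big)+2K\eps .
\]
After finitely many repetitions, we reach an elementary process with terminal error at most $\eps$ and residual of $N$-norm at most $4(1+K)\eps$. Since $K$ does not depend on $\eps$, the lemma follows.
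\end{proof}

\end{document}
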